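# Extinction in spatial compartment models of reversible chemical reaction networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a well-mixed vessel, a mass action network whose reactions are all reversible keeps its concentrations away from zero. We show that this fails for the stochastic compartment model when the number of compartments is large. For any two distinct diffusion constants, we construct a reversible bimolecular network that dies out in one dimension for an open set of rate constants. All compartments are identical, and molecules move by symmetric nearest neighbour random walks. On a ring of $N$ compartments, the stationary number of molecules stays bounded as $N\to\infty$. On the infinite line, the density decays polynomially in time. The cause is a catalytic cycle that switches the mobility of molecules and thereby makes a collision of $n+1$ particles more likely than a collision of $n$.

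## 1. Introduction

One of the first questions about a chemical system is whether it can sustain itself. For well-mixed systems with mass action kinetics, the answer can be read off the network. A network is *weakly reversible* if every reaction can be undone by a sequence of reactions. The permanence conjecture [Craciun, Nazarov and Pantea (2013)] states that the deterministic concentrations of such a network eventually stay away from zero and infinity, whatever the rate constants. Proofs of this and of the weaker persistence conjecture are given in OpenAI (2026a, 2026b). For the Markov chain model, the positive recurrence conjecture of Anderson and Kim (2018) has been proved by Cappelletti and Cuniberti (2026) and by Peng et al. (2026).

Cells, however, are not well mixed. Compartment models account for both space and small molecular counts: molecules react within compartments and jump between them. Pfaffelhuber and Popovic (2015) showed that fast movement on a fixed set of compartments averages the reaction rates. A single-scale mass action network then behaves like a well-mixed one with new constants, so the theory above applies to it. Their limit does not cover many compartments at a fixed speed of movement. Does reversibility still protect a network from extinction in that regime?

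The known results suggest that it does. Complex balanced networks have product Poisson stationary distributions [Anderson, Craciun and Kurtz (2010)], and this remains true under symmetric movement. One-species systems in detailed balance were studied on the lattice by Ding, Durrett and Liggett (1990). The reaction $A\rightleftharpoons 2A$ survives on the line for every positive branching rate [Burschka, Doering and ben-Avraham (1989)]. Field-theoretic studies of one-species reversible reactions likewise place the transition to extinction at zero creation rate [Elgart and Kamenev (2006), Al Hammal, Bonachela and Muñoz (2006)]. Spatial fluctuations are known to cause extinction against the mean-field prediction [Bramson and Gray (1985)], but there the annihilation of particles is irreversible.

In this paper, we show that the answer is no. We construct a network that dies out on the line although every reaction has its reverse, no complex has more than two molecules, and the diffusion constants differ by an arbitrarily small amount. Hence the persistence and permanence theorems do not extend to stochastic spatial systems uniformly in their size. To our knowledge, this is the first reversible mass action network shown to have an extinct phase under homogeneous diffusion. The result is one-dimensional, and the network is large and built for the purpose.

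The construction uses the fact that a martingale whose variance can be switched between two values can be made to hit a target more often than a random walk does. This is due to Gurel-Gurevich, Peres and Zeitouni (2014); see also Armstrong and Zeitouni (2016). We let two enzyme molecules act as the controller. A pigeonhole argument, similar to the one used for population protocols by Cai, Izumi and Wada (2012), makes the control available to any $n+1$ particles, but not to the $n$ particles needed for reproduction. Reproduction is bounded with an interaction potential in the spirit of Glimm (1965).

### 1.1. Outline of results

Section 2 defines the network and describes it in a single compartment. Section 3 contains the main result, for rings (Theorem 3.1) and for the line (Corollary 3.2). Its proof rests on a collision estimate for $n+1$ particles (Proposition 3.8), a lower bound on deaths in arbitrary surroundings (Proposition 3.11) and an upper bound on births (Proposition 3.13). Example 3.14 gives two regimes in which the same network survives. We end with a discussion of open questions.

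**Remark 1.1 (Notation).** Constants $c,C>0$ may change from line to line. They may depend on the parameters $D,n,\delta$ introduced below, but never on $N$, on $b$ or on the configuration. A walk of *speed* $\sigma$ jumps to each neighbour at rate $\sigma$. Distances on the ring are written $|x-y|$.

We use the following *tube estimate*, a consequence of Donsker's theorem and the full support of Wiener measure. Take finitely many independent walks, and measure space in units of $\ell$ and time in units of $\ell^2$. For large $\ell$, they follow given continuous paths from their starting points, for a given time and within a given tolerance, with probability bounded below. The bound is uniform over compact families of paths.

## 2. The network in a single compartment

### 2.1. Species and reactions

Fix $n\ge4$. Every species $I$ has an integer *mass* $|I|$, and there are three families.

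- The *bricks* are $A_2,\dots,A_n$, of mass 1, and $B_1,\dots,B_n$, with $|B_k|=k$. The set of *colours* of $A_j$ is $\{j\}$, and that of $B_k$ is $\{1,\dots,k\}$.
- The *pump species* have mass 1. They are the enzymes $E,E'$ and the substrates $S_j,F_j$ for $1\le j\le n-2$. There are $n$ *roles*: one for each enzyme, and one for each pair $\{S_j,F_j\}$.
- The *polymers* are $P_1,\dots,P_{2n}$, with $|P_j|=j$.

A molecule is a *monomer* if its mass is 1, *small* if its mass is at most $n$, and *large* otherwise. Two small species are *compatible* if they are bricks with disjoint colours, or pump species with different roles. Otherwise they *clash*. In particular, every small species clashes with itself, and $P_1$ clashes with every small species. The reactions are

$$
\begin{aligned}
&\text{(R1)}&& I+I'\rightleftharpoons P_{|I|+|I'|} &&\text{for each clashing pair of small species},\\
&\text{(R2)}&& B_k+A_{k+1}\rightleftharpoons B_{k+1} &&1\le k<n,\\
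&\text{(R3)}&& E+F_j\rightleftharpoons E+S_j,\quad E'+S_j\rightleftharpoons E'+F_j &&1\le j\le n-2,\\
&\text{(R4)}&& P_j\rightleftharpoons B_n &&n<j\le 2n.
\end{aligned}
$$

Only (R4) changes the total mass. We call $P_j\to B_n$ a *death* and $B_n\to P_j$ a *birth*. Every molecule of mass at least 2 can split in two, and large molecules are not reactants of any bimolecular reaction.

**Lemma 2.1 (Pigeonhole).** *Any collection of small molecules of total mass greater than $n$ contains a clashing pair.*

*Proof.* A pairwise compatible collection is a single small molecule, a set of bricks with disjoint colours, or a set of pump molecules with distinct roles. In each case its mass is at most $n$. ∎

We use mass action kinetics. If reaction $k$ consumes $\nu_{Ik}$ molecules of species $I$, its rate at counts $(x_I)_I$ is
$$\Lambda_k(x)=\kappa_k\prod_I \nu_{Ik}!\binom{x_I}{\nu_{Ik}}.$$

**Assumption 2.2 (Rate constants).** Let $\delta,b\in(0,1]$.

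(i) The reactions (R3), read from right to left, have constants in $[\delta,2\delta]$.

(ii) Births have constants in $(0,b]$.

(iii) All other reactions have constants in $[1,2]$.

This set of rate constants has nonempty interior.

### 2.2. The well-mixed system

**Remark 2.3 (Permanence).** By the main theorem of OpenAI (2026b), the deterministic mass action equations of a weakly reversible network have, in each positive stoichiometric compatibility class, a compact invariant set of positive vectors that every positive solution in the class enters. So in our network all concentrations eventually stay bounded away from zero. We use this for comparison only.

**Example 2.4 (Detailed balance).** Let $z\in(0,1]$. Give the birth $B_n\to P_j$ the constant $z^{j-n}$, and all other reactions the constant 1. Then every reaction is balanced by its reverse at the concentrations $z^{|I|}$.

## 3. The network in multiple compartments

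### 3.1. The Markov chain on a ring

The compartments form the ring $\mathbb Z/N\mathbb Z$. Fix $D\in(0,1)$. The species $S_j$ have speed $D_I=D$, and all others have speed $D_I=1$. Up to a change of the time unit, this covers any two distinct diffusion constants. The number of molecules of species $I$ in compartment $x$ solves

$$
\begin{aligned}
X_{Ix}(t)=X_{Ix}(0)&+\sum_k\zeta_{Ik}\,Y_{kx}\Big(\int_0^t\Lambda_k(X_{\cdot x}(u))\,du\Big)\\
&+\sum_{y=x\pm1}\Big[Y_{I,y,x}\Big(D_I\int_0^tX_{Iy}(u)\,du\Big)-Y_{I,x,y}\Big(D_I\int_0^tX_{Ix}(u)\,du\Big)\Big],
\end{aligned}
\tag{3.1}
$$

where $\zeta$ is the stoichiometric matrix and the $Y$'s are independent unit rate Poisson processes. We write $\mathcal L$ for the generator.

We let a molecule of mass $m$ carry $m$ labelled *atoms*. Atoms are pooled when molecules merge and are allotted at random when a molecule splits. They stay with their molecules in (R3), and they are removed at random or created in (R4). The position of an atom makes symmetric nearest neighbour jumps at total rate at most 2.

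An atom is *$r$-crowded* if at least $n+1$ atoms, including itself, lie within distance $r$ of it. We use the following counts:

- $H$ is the number of atoms, and $H_y$ the number in compartment $y$;
- $G$ is the number of large molecules, and $G_y$ the number in compartment $y$;
- $B$ is the number of molecules of species $B_n$;
- $M_r$ is the number of $r$-crowded atoms.

By Assumption 2.2,
$$\mathcal LH\le n^2b\,B-G.\tag{3.2}$$
Moreover, $H$ is dominated by a linear birth process. So the chain does not explode, $\sup_{u\le t}H(u)$ has all moments, and Dynkin's formula applies to all functions used below.

A set of molecules is *clean* if it consists of bricks whose colours partition $\{1,\dots,n\}$. Let $\mathcal S_N$ consist of the clean configurations and the configurations with $H>n$. This set is closed, since a death leaves a molecule $B_n$. It is also a communicating class. Indeed, if $H>n$, we can bring all molecules together and merge them by Lemma 2.1 until a death is possible. Repeating this leads to a single $B_n$, and every transition can be reversed. Outside $\mathcal S_N$ we have $H\le n$ at all times.

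### 3.2. Extinction

**Theorem 3.1 (Extinction of a reversible network).** *For every $D\in(0,1)$ there are $n$, $\delta$, $b$, $C$ and $N_0$ such that the following hold under Assumption 2.2, for all $N\ge N_0$.*

*(i) For every initial configuration and every $t\ge1$,*
$$\mathbf E[H(t)]\le C+C\,(N+H(0))\,t^{-1/n}.$$

*(ii) The chain is positive recurrent on $\mathcal S_N$, and its stationary distribution $\pi_N$ satisfies*
$$\mathbf E_{\pi_N}\big[H\,1_{\{H>n\}}\big]\le C/N.$$
*In particular, with probability at least $1-C/N$, the whole ring contains exactly $n$ atoms.*

For the line, take a translation invariant initial distribution with $\rho:=\mathbf E[H_0]<\infty$. Restrict it to $N$ consecutive compartments, rotate it uniformly at random, and regard the solution of (3.1) as a periodic process on $\mathbb Z$.

**Corollary 3.2 (Extinction on the line).** *With the parameters of Theorem 3.1, these processes are tight as $N\to\infty$. Every limit solves the martingale problem for (3.1) on $\mathbb Z$, and its expected number of atoms per compartment at time $t\ge1$ is at most $C(1+\rho)t^{-1/n}$.*

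**Remark 3.3 (Interpretation).** A birth needs $n$ atoms to meet, and a death needs $n+1$. For independent walks at mutual distance $\ell$, these events have probabilities of order $\ell^{-(n-3)}$ and $\ell^{-(n-2)}$. Births would then dominate at low density, as they do in the well-mixed system.

In our network, the $n$ atoms of a clean set do behave essentially like independent walks. But any $n+1$ atoms contain a clashing pair, which lets them turn into the pump species. The enzymes can then slow down the substrates near a common point and speed up the others. This makes all $n+1$ atoms meet with probability at least $c\ell^{-\gamma}$, where $\gamma$ is well below $n-3$. So deaths dominate at every scale.

### 3.3. Collapse of $n+1$ atoms

In this subsection the compartments form $\mathbb Z$, and there are at most $n+1$ atoms. We begin with the control problem.

A *schedule* is a list $(t_i,a_i)_{i\le q}$ with $t_i>0$, $a_i\ge0$ and $a_1=0$. It defines a continuous process $Z$ on $q$ consecutive periods. During period $i$, of length $t_i$, the process moves as a Brownian motion. Its variance per unit time is $2D$ if $|Z|<a_i$ at the start of the period, and $2$ otherwise. Write $Z_{\rm end}$ for the final value.

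**Lemma 3.4 (Controlled Brownian motion).** *There are $\theta,\epsilon\in(0,1)$, $w\in(0,\frac12]$, a schedule and $L>\max(1,a_1,\dots,a_q)$, depending only on $D$, with the following property. From every starting point in $[-1,1]$, with probability at least $4w^{1-\theta}$,*
$$
\sup|Z|<L,\qquad |Z_{\rm end}|<w-\epsilon,\qquad \big||Z|-a_i\big|>\epsilon\ \text{ at the start of each period with }a_i>0.
\tag{3.3}
$$

*Proof.* Let $p_v$ be the centred Gaussian density with variance $v$. There is $a>0$ such that $p_{1+D}(z)>p_2(z)$ exactly when $|z|<a$. For the single period $(\frac12,a)$ we therefore have
$$\mathbf E_z[p_1(Z_{\rm end})]=f(z):=\max(p_{1+D},p_2)(z).$$
The function $f$ is even and $\int f>1$. Choose $K\ge2$ such that $\mu:=\int f(y)e^{-y^2/2K^2}dy>1$, and put the period $(K^2/2,0)$ in front. Then
$$
\mathbf E_z[p_1(Z_{\rm end})]=p_{K^2}(z)\int f(y)\cosh(zy/K^2)\,e^{-y^2/2K^2}dy\ \ge\ \mu\,p_{K^2}(z).
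$$

By scaling, for each $v>0$ there is a two-period schedule with $\mathbf E_z[p_v(Z_{\rm end})]\ge\mu\,p_{K^2v}(z)$ for all $z$. Concatenating these for $v=K^{-2},\dots,K^{-2k}$ gives
$$\mathbf E_z[p_{K^{-2k}}(Z_{\rm end})]\ge\mu^kp_1(z).$$
Put $w=kK^{-k}$. Since $p_{K^{-2k}}\le K^k(1_{(-w,w)}+e^{-k^2/2})$, we obtain for $|z|\le1$
$$\mathbf P_z(|Z_{\rm end}|<w)\ge p_1(1)\,\mu^kK^{-k}-e^{-k^2/2}.$$

Choose $\theta\in(0,1)$ with $K^\theta<\mu$. For large $k$, the right-hand side exceeds $5w^{1-\theta}$ and $w\le\frac12$. Fix such a $k$. By Doob's inequality, and because $Z$ has a bounded density at the end of each period, the remaining requirements in (3.3) cost at most $w^{1-\theta}$ when $L$ is large and $\epsilon$ is small. ∎

The enzymes will carry out this schedule. Call a substrate *wrong* for $E$ if it is in state $F_j$, and wrong for $E'$ if it is in state $S_j$.

**Lemma 3.5 (Switching).** *Consider one substrate and the two enzymes. Fix one enzyme and a time interval of length at most $\ell^2$. Say that a failure occurs if, during the interval, the substrate meets this enzyme but not the other, and ends up wrong for it and at distance at least $\ell$ from it. A failure has probability at most $4/\ell+8\delta$.*

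*Proof.* Start at the first meeting in the interval. Stop at the end of the interval or on meeting the other enzyme. The difference $V$ between the positions of the substrate and the enzyme jumps in each direction at a rate between 1 and 2. Put
$$f=(|V|+4)\,1_{\{\text{wrong}\}}.$$
If $V\ne0$, then $\mathcal Lf=0$. If $V=0$ and the substrate is wrong, then $\mathcal Lf\le4-4=0$. If $V=0$ and it is not wrong, then $\mathcal Lf\le8\delta$.

Also $\mathcal L|V|\ge2\cdot1_{\{V=0\}}$, and $\mathbf E|V|\le2\ell$ at the stopping time. So the expected time spent at $V=0$ is at most $\ell$. Hence $\mathbf Ef\le4+8\delta\ell$ at the stopping time, while $f\ge\ell$ on failure. ∎

Put $L'=(L+3)/w$. A configuration is *$\ell$-ready* if it consists of one molecule of each role and one $P_1$, placed as follows in units of $\ell$:

- the substrates are in $[-1,1]$;
- the enzymes are in $[-L',-L-3]$;
- $P_1$ is in $[L+3,L']$.

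**Lemma 3.6 (One round of the pump).** *There are $\gamma_0\ge6$ and $t_*$, depending only on $D$, such that for every $n$ there are $\delta$ and $\ell_0\ge1/w$ with the following property. Start from an $\ell$-ready configuration with $\ell\ge\ell_0$. With probability at least $w^{\gamma_0+(1-\theta)n}$, the configuration at time $t_*\ell^2$ is $w\ell$-ready, and no molecule has gone farther than $(L'+1)\ell$ from the origin.*

*Proof.* Measure space in units of $\ell$ and time in units of $\ell^2$. Suppress the reactions of $P_1$. This makes no difference on the event constructed below, since there $P_1$ meets no other molecule. Then $E$, $E'$ and $P_1$ are independent walks, whose paths we call the *environment*. Given the environment, the substrates are independent and their positions are martingales.

*The environment.* Say that an enzyme is *parked* when it is to the left of $-L-2$. A *sweep to level $u$* is a time slot of length $h$ in which one enzyme starts and ends parked and has its maximum in $[u,u+\epsilon/4]$, while the other enzyme stays parked. Before period $i$ of the schedule, insert a sweep of $E'$ to level $L+1$. If $a_i>0$, follow it by a sweep of $E$ to level $a_i$ and a sweep of $E'$ to level $-a_i$.

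There are at most $3q$ slots. Choose $h\le1$ with $96qh/\epsilon^2\le w^{1-\theta}$, and let $t_*$ be the total duration of slots and periods. Let $\mathcal E$ be the event that:

- these sweeps take place, and both enzymes are parked during the periods;
- $P_1$ stays to the right of $L+2$;
- all three molecules stay in $[-L'-1,L'+1]$ and end in $[-L-3,L+3]$.

By the tube estimate, $\mathbf P(\mathcal E)\ge2c_0$ for large $\ell$, where $c_0>0$ depends only on $D$. Choose $\gamma_0\ge6$ with $w^{\gamma_0}\le c_0$.

*One substrate.* Drive the jumps of substrate $j$ by two independent walks, of speeds $D$ and $1$, using at each moment the increments of the one that matches its state. From the same walks, build an *ideal path*. It stands still during the slots, and in each period it uses the walk that the schedule prescribes for its own position.

The ideal path is independent of the environment. With the slots deleted, it converges in distribution to $Z$ as $\ell\to\infty$, because $Z$ almost surely avoids the positive thresholds at the relevant times. The conditions (3.3) are open. So for large $\ell$, uniformly in the starting point, the ideal path satisfies them with probability at least $3w^{1-\theta}$.

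Given the environment, the displacement that the substrate accumulates during the slots is a martingale of variance at most $6qh$. It stays below $\epsilon/4$ except with probability $w^{1-\theta}$. Let $e_j$ be the conditional probability that substrate $j$ has a failure, in the sense of Lemma 3.5, in some slot. Then
$$\mathbf E[e_j]\le3q(4/\ell+8\delta).$$

Suppose that $\mathcal E$ occurs, the ideal path satisfies (3.3), the accumulated displacement stays below $\epsilon/4$, and there is no failure. We claim that the substrate stays within $\epsilon/4$ of the ideal path. Argue by induction over the periods. The sweep to level $L+1$ meets the substrate. A sweep to level $\pm a_i$ meets it exactly when the ideal path is to the left of that level. So the substrate enters period $i$ in state $S_j$ exactly when the ideal path lies in $(-a_i,a_i)$. It meets no enzyme during the period, so it uses the same walk as the ideal path. This proves the claim.

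Hence, on $\mathcal E$, with conditional probability at least $2w^{1-\theta}-e_j$, substrate $j$ stays in $(-L-1,L+1)$ and ends in $[-w,w]$.

*All substrates.* Given $n$, choose $\delta$ small and $\ell_0$ large. By Markov's inequality, the event $\mathcal E\cap\{e_j\le w^{1-\theta}\text{ for all }j\}$ then has probability at least $c_0$. On this event, all substrates succeed with conditional probability at least $w^{(1-\theta)n}$. The final configuration is $w\ell$-ready, since $(L+2)/w\ge L+3$. ∎

We now fix $n\ge2(\gamma_0+6)/\theta$, take $\delta$ from Lemma 3.6, and put
$$\gamma=\gamma_0+(1-\theta)n,\qquad \beta=(1-\theta/2)(n-3).$$
Then
$$6\le\gamma,\qquad \gamma+3\le\beta<n.\tag{3.4}$$
Only $b$ remains to be chosen.

A configuration is *standard at scale $s$* if it consists of $n+1$ monomers, the $i$th of which lies within $s/10$ of $is$, for $0\le i\le n$. Its *word* is the list of their species from left to right.

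**Lemma 3.7 (Starting the pump).** *For large $s$, from every standard configuration at scale $s$, with probability at least $c$ an $s$-ready configuration is reached within time $Cs^2$, and no atom leaves $[-Cs,Cs]$ before that.*

*Proof.* Call two unordered pairs of monomers *equivalent* if reactions can turn one into the other. All clashing pairs are equivalent, through $P_2$. A *move* replaces two adjacent letters of a word by an equivalent pair, in either order.

Every word can be turned into $(E,E',F_1,\dots,F_{n-2},P_1)$ by a bounded number of moves. First use transpositions to bring a clashing pair, which exists by Lemma 2.1, to the two leftmost places. Replace it by $(E,P_1)$. Then move $P_1$ to the right, leaving the desired letter behind at each step. From a standard configuration with this word, the tube estimate leads to an $s$-ready configuration without any meeting. So it suffices to perform a prescribed move at places $i,i+1$, with probability at least $c$, ending again in a standard configuration.

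By the tube estimate, with probability at least $c$ the two atoms meet within time $s^2$, within $s/5$ of $(i+1)s$. On the same event, no other meeting occurs before, and every other atom stays within $s/5$ of its nominal position.

Now consider the two atoms alone, until their distance reaches an integer $m$. Each time they come together, their next separation produces the prescribed ordered pair with probability at least some $c_1>0$. This holds because the equivalence class is finite and its transition rates are bounded above and below. After a separation, their distance reaches $m$ before $0$ with probability $1/m$, whatever their species, and the species do not change meanwhile. So they reach distance $m$ as the prescribed ordered pair with probability at least $c_1$.

The expected time this takes is at most $Cm^2$. Indeed, the squared distance has drift at least $4D$ while both atoms are monomers, and they bind at rate at most 4 and split at rate at least 1.

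Take $m=\lfloor\alpha s\rfloor$. With probability at least $1-C\alpha$, this stage lasts at most $\alpha s^2$ and no atom moves by more than $s/10$. In that case no third atom interferes. Fix $\alpha$ with $C\alpha\le c_1/2$. A last use of the tube estimate returns the atoms to a standard configuration without further meetings. ∎

**Proposition 3.8 (Collapse).** *There are $r_0$, $T_1$ and $K_1\ge n+1$ such that the following holds for large $s$. From every standard configuration at scale $s$, with probability at least $cs^{-\gamma}$, the $n+1$ atoms come to lie in an interval of length $r_0$ within time $T_1s^2$, without leaving $[-K_1s,K_1s]$ before.*

*Proof.* Apply Lemma 3.7, and then Lemma 3.6 at the scales $s,ws,w^2s,\dots$ until the scale drops below $\ell_0$. If this takes $k$ rounds, then $w^ks\ge w\ell_0\ge1$. So all rounds succeed with probability at least $w^{\gamma k}\ge s^{-\gamma}$. Their durations form a geometric series, and we can take $r_0=\lceil2L'\ell_0\rceil$. ∎

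### 3.4. Crowding produces deaths

We return to the ring, with $N$ large and an arbitrary configuration. *The results of this subsection also hold, with the same proofs and constants, if births are switched off from some deterministic time on.*

**Lemma 3.9 (Short distances).** *For every $r$ there is $c_r>0$ with the following property. If $n+1$ given atoms lie in an arc of length $r$, then with probability at least $c_r$ one of them belongs to a large molecule that sits in one compartment of the arc throughout the time interval $[1,2]$.*

*Proof.* Call a molecule *tagged* if it contains one of the given atoms. Let $\Psi$ be the number of tagged molecules plus the sum of the distances of the given atoms from the left end of the arc. Then $\Psi\le m:=(n+1)(r+1)$.

Call a transition *good* if it moves a tagged molecule towards the left end or merges two tagged molecules. Call every other jump or unimolecular reaction of a tagged molecule *bad*. Good transitions decrease $\Psi$, and only bad ones can increase it.

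Bad transitions have total rate at most $C$. As long as no tagged molecule is large, good transitions have total rate at least $D$, by Lemma 2.1. Both bounds hold whatever the other molecules do. So with probability bounded below, within time $1/m$ and before any bad transition, either a good transition occurs or a tagged molecule becomes large.

Since $\Psi$ cannot decrease $m$ times, a tagged large molecule appears by time 1 with probability bounded below. It then remains unchanged until time 2 with probability at least $c$. ∎

**Lemma 3.10 (A crowd in sparse surroundings).** *There is $T\ge2$ with the following property. Let $1\le r\le N/2$. Suppose that at least $n+1$ atoms lie within distance $r$ of $x$, and that*
$$\sum_ye^{-|y-x|/r}H_y\le12n.\tag{3.5}$$
*Then*
$$\mathbf E\int_0^{Tr^2}\sum_ye^{-|y-x|/r}G_y(t)\,dt\ \ge\ c\,r^{-\gamma}.$$

*Proof.* Take $x=0$. By Lemma 3.9, we may assume that $r$ exceeds any fixed constant. Put $u=e^{-K_1-2T_1}/124$ and $s=\lfloor\lambda r\rfloor$, where $\lambda>0$ is so small that
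$$K_1\lambda\le\tfrac12,\qquad 360\,n\,e^{2-1/\lambda}\le u.\tag{3.6}$$
Give an atom in compartment $y$ the *weight*
$$\varphi(y)=\sum_{z\in\mathbb Z,\ z\equiv y\ (\mathrm{mod}\ N)}e^{-|z|/s}.$$
Then $e^{-|y|/s}\le\varphi(y)\le4e^{-|y|/s}$, and the discrete Laplacian satisfies $\Delta\varphi\le2\varphi/s^2$.

Let $W_t$ be $n$ times the sum of $\varphi$ over the locations of all births up to time $t$. Let $\tau_W$ be the first time at which $W_t\ge u$. Let $\tau$ be the minimum of $\tau_W$ and the first time at which $n+1$ atoms lie in an arc of length $r_0$ within distance $4r$ of $0$.

Each birth creates a large molecule, which stays in place for a unit of time with probability at least $c$. Together with Lemma 3.9 and the strong Markov property, this gives
$$\mathbf P(\tau\le t)\le C\,\mathbf E\int_0^{t+2}\sum_ye^{-|y|/r}G_y(t')\,dt'.$$
So, with $T=T_1+3$, it suffices to prove
$$\mathbf P\big(\tau\le(1+T_1)r^2\big)\ge c\,r^{-\gamma}.\tag{3.7}$$

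Let $U_t$ be the total weight of a given set of atoms together with all atoms born later. Jumps give $U$ a drift of at most $2U/s^2$, and a birth increases $U$ by no more than it increases $W$. Hence
$$1_{\{t<\tau_W\}}\big(e^{-2t/s^2}U_t+u-W_t\big)$$
is a nonnegative supermartingale, and
$$\mathbf P\big(U_t\ge v\text{ for some }t\le t_1\text{ with }t<\tau_W\big)\le e^{2t_1/s^2}(U_0+u)/v.\tag{3.8}$$

*Step 1: isolating $n+1$ atoms.* Call the atoms initially within distance $2r$ of $0$ *steered*. By (3.5), there are at most $90n$ of them. Lift their positions to $[-2r,2r]\subset\mathbb Z$. Choose $n+1$ of them as the *team*, with targets $0,s,\dots,ns$. Give the other steered atoms the target $r$.

Let $t_0=\alpha s^2$, with $\alpha\le\frac12$, and define a measure $\mathbf Q$ as follows. Up to time $t_0\wedge\tau$, a steered atom that is a monomer and has not yet visited its target has its jump rate multiplied by $1+K/s$ towards the target, and by $1-K/s$ away from it. The constants $\alpha$ and $K$ are chosen below, and $s>K$ for large $r$. Total jump rates are unchanged, and
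$$\mathbf E\big[(d\mathbf Q/d\mathbf P)^2\big]\le\exp(180\,nK^2\alpha).\tag{3.9}$$

Under $\mathbf Q$, the displacement of a steered atom is a drift towards its target plus a martingale of variance at most $2t_0$. Let $\tau'$ be the first time at which one of these martingales reaches $s/20$ in absolute value. Choose $\alpha$ so small that $\mathbf Q(\tau'\le t_0\wedge\tau)\le0.1$.

Before $\tau\wedge\tau'$, each steered atom stays within distance $3r$ of $0$, so its compartment holds at most $n$ atoms. Once it has visited its target, it stays within $s/10$ of it.

Let $m$ be the mass of the molecule containing a given steered atom. Before $\tau\wedge\tau'$, $m$ increases at rate at most $5n$, and if $m\ge2$ it decreases at rate at least 1. Hence the bounded function $-(5n+2)^{n-m}$ has drift at most $-1$ when $m\ge2$, and at most $C$ when $m=1$. Its martingale part has variance at most $Ct_0$. So for large $r$, outside an event of $\mathbf Q$-probability $0.1$, either $\tau\wedge\tau'\le t_0$ or every steered atom is a monomer for a total time of at least $c_1t_0$. Here $c_1>0$ depends only on $n$.

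In the second case, an atom that has not visited its target has accumulated a drift of at least $2Dc_1\alpha Ks$. Choose $K$ so that this exceeds $4r$. Since the target is at distance at most $3r$, every steered atom then visits its target.

The unsteered atoms jump symmetrically under $\mathbf Q$, so (3.8) applies to them. By (3.5) and (3.6), their initial weight is at most $48ne^{2-2r/s}\le u$. Taking $v=60u$, we see that outside an event of $\mathbf Q$-probability $0.1$, either $\tau\le t_0$ or their weight at time $t_0$, including newborn atoms, is at most $60u$. The steered atoms within $s/10$ of $r$ have total weight at most $360ne^{1-r/s}\le u$.

Since $61u<e^{-K_1}$, atoms of total weight at most $61u$ all lie outside $[-K_1s,K_1s]$. So the following event has $\mathbf Q$-probability at least $0.7$:

> either $\tau\le t_0$, or at time $t_0$ the team is a standard configuration at scale $s$ and all other atoms have total weight at most $61u$.

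By (3.9) and the Cauchy–Schwarz inequality, this event has $\mathbf P$-probability at least $c$.

*Step 2: collapse without interference.* Suppose that the second alternative holds at time $t_0$. Run two independent copies of the chain, one started from the team and one from the other atoms. Their sum evolves as the full chain until the two copies first occupy a common compartment.

With probability at least $cs^{-\gamma}$, the team behaves as in Proposition 3.8. Apply (3.8) to the second copy, counting its births afresh, with $t_1=T_1s^2$ and $v=e^{-K_1}$. With probability at least $\frac12$, this copy stays out of $[-K_1s,K_1s]$ until it has run for time $T_1s^2$ or its births have increased $W$ by $u$.

These two events are independent, and on their intersection $\tau\le t_0+T_1s^2$. This proves (3.7). ∎

The next result removes the sparseness assumption. If the surroundings are not sparse, they contain a crowd at a smaller scale.

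**Proposition 3.11 (Crowded atoms).** *For every initial configuration $\eta$ and every integer $r\ge1$,*
$$M_r(\eta)\le C\,r^\gamma J_r,\qquad\text{where}\quad J_r=\mathbf E_\eta\int_0^{Tr^2}G(t)\,dt.$$

*Proof.* In each compartment with $H_y>n$, form $\lfloor H_y/(n+1)\rfloor$ disjoint groups of $n+1$ atoms. Apply Lemma 3.9 to each group. A large molecule contains atoms from at most $2n$ groups, so $M_0\le CJ_1$.

Let $1\le r\le N/2$, and let $\mathcal X$ be a maximal set of compartments that contain $r$-crowded atoms and have mutual distances greater than $r$. For every $y$,
$$\sum_{x\in\mathcal X}e^{-|y-x|/r}\le4.\tag{3.10}$$
Write $\Sigma_x$ for the left-hand side of (3.5), and $\Sigma_x'$ for the part of it that comes from $\lfloor r/2\rfloor$-crowded atoms. An arc of $\lfloor r/2\rfloor+1$ compartments contains at most $n$ atoms that are not $\lfloor r/2\rfloor$-crowded. Hence
$$\Sigma_x-\Sigma'_x\le2n\sum_{k\ge0}e^{-k/2}\le6n.$$
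So each $x\in\mathcal X$ either satisfies (3.5) or has $\Sigma_x\le2\Sigma_x'$.

By Lemma 3.10 and (3.10), at most $Cr^\gamma J_r$ points of $\mathcal X$ satisfy (3.5). Every $r$-crowded atom is within distance $r$ of $\mathcal X$. Using (3.10) again,
$$M_r\le e\sum_{x\in\mathcal X}\Sigma_x\le Cr^\gamma J_r+8e\,M_{\lfloor r/2\rfloor}.$$
Since $8e\cdot2^{-\gamma}\le\frac12$ and $J_r$ increases with $r$, the claim follows by induction. For $r>N/2$, use $M_r=M_{\lfloor N/2\rfloor}$. ∎

### 3.5. Births require crowding

The *assembly chain* is a clean configuration on $\mathbb Z$ evolving by jumps and by (R2), with births suppressed. Let $g(\xi)$ be the expected total time for which it consists of a single $B_n$, when started from $\xi$.

**Lemma 3.12 (Green function of the assembly chain).** *If $\xi$ has diameter $R$, then $g(\xi)\le C(1+R)^{-\beta}$.*

*Proof.* Work modulo translations. A state consists of $B_k,A_{k+1},\dots,A_n$, for some $k$, and their relative positions. The states with $k=1$ form a copy of $\mathbb Z^d$, where $d=n-1$. The state with $k=n$ is unique.

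The chain is reversible. The measure of a state is the product, over the first $k-1$ reactions (R2), of the ratios of the forward and backward constants. This measure is bounded above and below. Let $\mathcal D$ be the Dirichlet form, and let $f_0$ be the restriction of a function $f$ to $\mathbb Z^d$.

Every state is joined to its fully split state by at most $n$ transitions, and at most $n$ states have the same fully split state. Hence
$$\|f\|_2^2\le C\|f_0\|_2^2+C\mathcal D(f).$$
Moreover, $\mathcal D(f)$ dominates a multiple of the Dirichlet form of $f_0$ for simple random walk, and $\mathcal D(f)\le C\|f\|_1^2$. The Nash inequality on $\mathbb Z^d$ therefore gives
$$\|f\|_2^{2+4/d}\le C\,\mathcal D(f)\,\|f\|_1^{4/d}.$$
For a symmetric Markov semigroup, this inequality implies that the transition densities are at most $Ct^{-d/2}$ [Carlen, Kusuoka and Stroock (1987), Theorem 2.1]. In particular, $g$ is bounded.

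Let $R\ge1$. To form $B_n$ by time $R^{2-\theta}$, one of the two extreme atoms must move a distance $R/2$. By the exponential martingale inequality, this has probability at most $Ce^{-cR^\theta}$. Thus
$$g(\xi)\le CR^2e^{-cR^\theta}+C\int_{R^{2-\theta}}^\infty t^{-(n-1)/2}dt\le CR^{-\beta}.\qquad∎$$

On the ring, the *hull* of a set of atoms of small diameter is the shortest arc containing it. The *padded hull* has one more compartment at each end. Call a clean set of molecules *isolated* if its diameter is at most $N/4$ and its padded hull contains no other atom. Define
$$\Phi(\eta)=\sum_{\xi\text{ isolated in }\eta}g(\xi).$$
A clean set whose hull contains no other atom is determined by the left end of its hull. So $0\le\Phi\le CH$.

**Proposition 3.13 (Potential for births).** *For every configuration,*
$$\mathcal L\Phi\le-B+C\sum_{j\ge0}2^{-j\beta}M_{2^j}+CN^{-\beta}.$$

*Proof.* We follow clean sets through their atoms. Consider first a set that is isolated before a transition. Its molecules can only jump, react by (R2), or give birth. If it ceases to be isolated, its term in $\Phi$ drops to zero, and $g\ge0$. So its contribution to $\mathcal L\Phi$ is at most the generator of the assembly chain applied to $g$. This equals $-1$ if the set is a single $B_n$, and $0$ otherwise.

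A molecule $B_n$ that is not isolated consists of 1-crowded atoms. Hence the sets that are already isolated contribute at most $-B+M_1$.

Now suppose that a set $\xi$ becomes isolated, and let $R$ be its diameter after the transition.

*The transition is a reaction.* Reactions never empty a compartment, so this one took place in the hull of $\xi$ and all its products belong to $\xi$. They are therefore pairwise compatible bricks, which rules out (R1), (R3) and births. After a reaction (R2), the set would have been isolated already. So the reaction is a death. Deaths contribute at most $CG\le CM_1$.

*The transition is a jump.* Then $\xi$ was already clean, and there are two cases. Either the only other molecule in the padded hull jumped out of it, or a molecule of $\xi$ jumped. In the second case, the new padded hull contains the old hull. So in both cases the old hull contained no other atom. Thus $\xi$ is determined by the left end of its old hull, and for each $\xi$ these jumps have total rate at most $C$.

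Suppose that the old diameter was at most $N/4$. Then the old padded hull contained another atom, so the atoms of $\xi$ were $(R+2)$-crowded. By Lemma 3.12, the sets with $2^{j-1}<R+2\le2^j$ contribute at most $C2^{-j\beta}M_{2^j}$.

Otherwise the old diameter was $\lfloor N/4\rfloor+1$. Each edge of the ring lies in the old hulls of at most $n$ such sets, so there are at most $4n$ of them. They contribute at most $CN^{-\beta}$. ∎

### 3.6. The balance of births and deaths

*Proof of Theorem 3.1.* Fix $t$ and switch off births after time $t$. This does not affect the chain up to time $t$. Put
$$\mathcal B=\mathbf E\int_0^tB(u)\,du<\infty,\qquad \mathcal G=\mathbf E\int_0^\infty G(u)\,du.$$
By (3.2), both $\mathbf E[H(t)]$ and $\mathcal G$ are at most $H(0)+n^2b\,\mathcal B$. Proposition 3.11, the Markov property and Fubini's theorem give
$$\int_0^t\mathbf E[M_r(u)]\,du\le C\,r^{\gamma+2}\,\mathcal G.$$
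By (3.4), $\sum_j2^{j(\gamma+2-\beta)}\le2$. Dynkin's formula for $\Phi$ and Proposition 3.13 therefore yield
$$\mathcal B\le CH(0)+C\mathcal G+CtN^{-\beta}\le C_*\big(H(0)+b\,\mathcal B+tN^{-\beta}\big),$$
where $C_*\ge1$ does not depend on $b\le1$. Choose $b=1/(2C_*)$. Then, for all $t\ge0$ and $r\ge1$,
$$\mathbf E[H(t)]\le C\big(H(0)+tN^{-\beta}\big),\qquad \int_0^t\mathbf E[M_r(u)]\,du\le C\,r^{\gamma+2}\big(H(0)+tN^{-\beta}\big).\tag{3.11}$$

For (ii), note that $M_N=H1_{\{H>n\}}$. By (3.11) and (3.4),
$$\limsup_{t\to\infty}\frac1t\int_0^t\mathbf E[M_N(u)]\,du\le C/N.$$
The sublevel sets of $M_N$ are finite, so the irreducible chain on $\mathcal S_N$ is positive recurrent. The ergodic theorem and Fatou's lemma give the stated bound.

For (i), first let $1\le t\le2N^\beta$. The first bound in (3.11), started at time $u\le t$, gives $\mathbf E[H(t)]\le C\,\mathbf E[H(u)]+C$. For $1\le r\le N$, an arc of $r$ compartments contains at most $n$ atoms that are not $r$-crowded, so $H\le M_r+2nN/r$. Averaging over $u\in[0,t]$ and using the second bound in (3.11), we get
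$$\mathbf E[H(t)]\le C+CN/r+C\,r^{\gamma+2}H(0)/t.\tag{3.12}$$
Take $r=\min(N,\lfloor t^{1/n}\rfloor)$. Since $\gamma+2\le n-1$, this proves (i) for such $t$.

For $N^\beta\le t\le2N^\beta$, the choice $r=N$ in (3.12) gives $\mathbf E[H(t)]\le C+CH(0)/N$. This is at most $C+H(0)/2$ if $N_0$ is large. By iteration, for $(k+1)N^\beta\le t\le(k+2)N^\beta$,
$$\mathbf E[H(t)]\le C+C\,2^{-k}H(0)/N.$$
For such $t$ we have $t^{1/n}\le2^{k+1}N$, which completes the proof. ∎

*Proof of Corollary 3.2.* By rotation invariance and (3.2), the expected number of atoms per compartment at time $t$ is at most $\rho e^{n^2t}$, for every $N$. Count the atoms that start in, jump into or are born in a compartment $y$. This shows that $\mathbf E[\sup_{u\le t}H_y(u)]$ is bounded in $N$.

The rates of all transitions affecting $y$ are bounded by a polynomial in $H_{y-1},H_y,H_{y+1}$. After stopping when finitely many such counts become large, Aldous's criterion gives tightness, and the martingale problem passes to the limit. Now divide Theorem 3.1(i) by $N$ and apply Fatou's lemma. This gives the bound at continuity times of the limit, and then at all times by right continuity. ∎

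**Example 3.14 (Survival of the same network).** Keep $n$ and $b$ as in Theorem 3.1.

*Detailed balance.* Take the constants of Example 2.4 with $z\le b$. Independent Poisson counts with means $z^{|I|}$ form a reversible distribution on every ring, and it gives $\mathcal S_N$ probability tending to one. So the stationary number of molecules is of order $N$. Now lower the backward constants in (R3) from $1$ to $\delta$, and change nothing else. Assumption 2.2 then holds, and the stationary number of molecules is at most $n$ with probability tending to one.

*Fast movement.* Keep Assumption 2.2, fix $N$, and multiply all speeds by a factor tending to infinity. By Theorem 3.7 and Corollary 3.8 of Pfaffelhuber and Popovic (2015), the total counts converge to the well-mixed chain with volume $N$. As $N\to\infty$, the concentrations of that chain follow the deterministic equations [Kurtz (1970)]. From positive initial concentrations, these stay away from zero by Remark 2.3. So the limit of fast movement predicts a positive density for all time, whereas at the given speeds the density tends to zero.

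## 4. Discussion

*Features of the construction and open questions.*

(a) *Dimension.* We use one dimension twice: an enzyme meets every substrate that it passes, and a clean set cannot assemble without meeting the atoms in its hull. We do not know whether a weakly reversible network can die out on $\mathbb Z^d$ for $d\ge2$.

(b) *Unequal speeds.* Any $D<1$ suffices, but the gain $\theta$ in Lemma 3.4 vanishes as $D\to1$, and our choice of $n$ grows without bound. Whether weak reversibility implies survival when all species have the same speed remains open.

(c) *Dissipation.* The two reactions (R3) form a driven cycle, as for a kinase and a phosphatase acting on one substrate. Some driving is necessary. Under complex balance, the stationary distributions on every ring are Poisson distributions conditioned on a communicating class.

(d) *Size of the network.* We made no attempt to minimise $n$ or to compute it. It would be interesting to find the smallest reversible network that dies out on the line.

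*Conclusions.* For a fixed number of compartments, the spatial model of a weakly reversible network is again a weakly reversible network, so the positive recurrence and permanence theorems apply to it. Theorem 3.1 shows that no lower bound on the stationary density can hold uniformly in the number of compartments. This is so even for identical compartments, symmetric diffusion and reversible bimolecular reactions. Any criterion for survival in large spatial systems must therefore use more than weak reversibility.
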